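# The Eisenstein cohomology of $\mathrm{SL}_3(\mathbb Z)$ from a single parabolic subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajpai, Harder, Horozov and Moya Giusti determined the Eisenstein cohomology of $\mathrm{SL}_3(\mathbb Z)$ with coefficients in every irreducible algebraic representation. We give a short proof of their theorem. Poincaré–Lefschetz duality, twisted by the inverse transpose, is applied once to the Borel–Serre compactification and once to a face of its boundary. This reduces the theorem to the cohomology of one maximal parabolic subgroup. The proof uses no Euler characteristic formula, no congruence subgroup theorem and no information about interior cohomology.

## 1. Introduction

### The theorem

Let $\Gamma=\mathrm{SL}_3(\mathbb Z)$. For integers $a,b\ge 0$, let $M=M_{a,b}$ be the irreducible representation of $\mathrm{SL}_3$ over $\mathbb Q$ with highest weight $(a+b,b,0)$. Let $Y$ be the Borel–Serre compactification of $\Gamma\backslash \mathrm{SL}_3(\mathbb R)/\mathrm{SO}(3)$, and let $Z=\partial Y$. We also write $M$ for the associated sheaf. As in [BHHM],
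$$H^q_{\rm Eis}(\Gamma,M)=\operatorname{im}\bigl(H^q(Y;M)\to H^q(Z;M)\bigr).$$

Let $S_k$ be the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$ with rational Fourier coefficients. It is zero if $k$ is odd or $k=2$. Define three numbers in $\{0,1\}$ by

- $\iota=1$ exactly when $a=b=0$;
- $\eta=1$ exactly when one of $a,b$ is zero and the other is odd;
- $\varepsilon=1$ exactly when $a$ and $b$ are both even and positive.

**Theorem** ([BHHM, §6.4]). *For all $a,b\ge0$,*
$$H^q_{\rm Eis}(\Gamma,M)\cong\begin{cases}\mathbb Q^{\iota}& q=0,\\ S_{a+b+3}\oplus\mathbb Q^{\eta}& q=2,\\ S_{a+2}\oplus S_{b+2}\oplus\mathbb Q^{\varepsilon}& q=3,\\ 0&\text{otherwise.}\end{cases}$$
*Moreover, $H^3_{\rm Eis}$ is all of $H^3(Z;M)$, and $H^2_{\rm Eis}$ has half the dimension of $H^2(Z;M)$.*

As in [BHHM], these are isomorphisms of vector spaces. With $(a,b)=(m_1,m_2)$, the formula gives the nine cases stated there:

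| Cases in [BHHM] | $(a,b)$, up to order | $H^0_{\rm Eis}$ | $H^2_{\rm Eis}$ | $H^3_{\rm Eis}$ |
|---|---|---|---|---|
| 1 | $a=b=0$ | $\mathbb Q$ | $0$ | $0$ |
| 2, 3 | $a>0$ even, $b=0$ | $0$ | $0$ | $S_{a+2}$ |
| 4 | $a,b>0$ even | $0$ | $0$ | $S_{a+2}\oplus S_{b+2}\oplus\mathbb Q$ |
| 5, 8 | $a$ odd, $b>0$ even | $0$ | $S_{a+b+3}$ | $S_{b+2}$ |
| 6, 7 | $a$ odd, $b=0$ | $0$ | $S_{a+3}\oplus\mathbb Q$ | $0$ |
| 9 | $a,b$ odd | $0$ | $0$ | $0$ |

### Earlier work

The cohomology at infinity of arithmetic subgroups of $\mathrm{SL}_3$ was studied by Lee and Schwermer [LS]. The analytic approach through Eisenstein series is due to Harder [Ha] and Schwermer [Sc].

The proof in [BHHM] has three parts.

1. It computes $H^*(Z;M)$ in nine cases, from the cohomology of three parabolic subgroups and the maps between them.
2. It computes the Euler characteristic $\chi(\Gamma,M)$ by Wall's formula. This needs the torsion classes of $\Gamma$, their centralizers and their traces on $M$, and ends in a table with 144 entries.
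3. It combines these with Poincaré duality and three further theorems: the vanishing of $H^1(\Gamma,M)$, quoted from Bass–Milnor–Serre [BMS]; the vanishing of interior cohomology when $M$ is not self-dual; and the value of the virtual cohomological dimension of $\Gamma$.

A recent preprint of Horozov [Ho] offers a faster computation. We compare with the method as set out in its introduction. It uses the Mayer–Vietoris sequence of the three parabolic subgroups, Euler characteristics computed from torsion elements, and dualities of Serre type that are stated as conjectures for $\mathrm{GL}_m(\mathbb Z)$. Lemma 1 below is, at the level of dimensions, the case $m=3$ of one of them.

### What is new

The theorem is known, and the contribution is the proof. Let $P\subset\Gamma$ be the stabilizer of a rational plane, and put
$$e^q=\dim H^q_{\rm Eis}(\Gamma,M),\qquad p^q=\dim H^q(P,M).$$
After possibly exchanging $a$ and $b$, we show that
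$$e^q+e^{4-q}\;=\;\dim H^q(Z;M)\;=\;p^q+p^{4-q}.\tag{1}$$
Since $e^1=0$, it follows that $e^2=p^2$ and $e^3=p^1+p^3$.

The second equality in (1) replaces part 1 above. We compute the cohomology of $P$ only, in a single calculation. The first equality makes part 2 unnecessary, and the Euler characteristic formula becomes a corollary. Of the three theorems in part 3, the last two are not used. The first is proved directly in Lemma 2, by taking logarithms of elementary matrices. That idea is known, and we take it from Steinberg [St].

## 2. Standard facts

Besides the Hochschild–Serre spectral sequence and Weyl's complete reducibility theorem, we use four classical results. All four are also used in [BHHM].

Let $P,P'\subset\Gamma$ be the stabilizers of $\mathbb Q^2\times0$ and $\mathbb Q\times0\times0$. Then $B=P\cap P'$ is the upper triangular subgroup. Write $P=U\rtimes L$, where $U\cong\mathbb Z^2$ is the unipotent radical and
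$$L=\{\operatorname{diag}(g,\det g^{-1})\}\cong \mathrm{GL}_2(\mathbb Z).$$
Then $B=U\rtimes B_L$, where $B_L$ is the upper triangular subgroup of $\mathrm{GL}_2(\mathbb Z)$.

**(A) The Borel–Serre compactification** [BS]. The space $Y$ is a compact oriented 5-dimensional orbifold with boundary. Its boundary is the union $Z=F\cup F'$ of two compact 4-dimensional faces, with $F\cap F'=\partial F=\partial F'$. With coefficients in $M$, the cohomology of $Y,F,F',\partial F$ is that of $\Gamma,P,P',B$ respectively, compatibly with restriction. The construction is functorial for $\mathbb Q$-automorphisms of $\mathrm{SL}_3$ preserving $\Gamma$.

**(B) Poincaré–Lefschetz duality.** Let $W$ be a compact oriented $n$-manifold with boundary, and $M$ a local system of finite-dimensional vector spaces. Then
$$H^{q}(W,\partial W;M)\cong H^{n-q}(W;M^*)^*,\qquad H^q(\partial W;M)\cong H^{n-1-q}(\partial W;M^*)^*.$$
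The connecting map $H^q(\partial W;M)\to H^{q+1}(W,\partial W;M)$ is, up to sign, the transpose of the restriction
$$H^{n-1-q}(W;M^*)\to H^{n-1-q}(\partial W;M^*).$$

This also holds for the orbifolds $Y$ and $F'$. Indeed, pass to the manifolds covering them for a torsion-free normal subgroup $\Gamma_0\subset\Gamma$ of finite index. Then take invariants under the finite group $\Gamma/\Gamma_0$, which preserves orientations because $\mathrm{SL}_3(\mathbb R)$ is connected.

**(C) The van Est–Kostant theorem** [vE, Ko]. Put $\lambda=(a+b,b,0)$ and $\rho=(2,1,0)$. For $j=0,1,2$, let $w_j$ be the permutation of length $j$ for which the first two entries of $w_j(\lambda+\rho)$ decrease. Then $V_j=H^j(U,M)$ is the irreducible algebraic representation of $L$ with highest weight $w_j(\lambda+\rho)-\rho$. For other $j$ we have $V_j=0$.

The three weights are $(a+b,b,0)$, $(a+b,-1,b+1)$ and $(b-1,-1,a+b+2)$. Write $V(k,d)=\mathrm{Sym}^k\mathbb Q^2\otimes\det^d$. As a representation of $\mathrm{GL}_2(\mathbb Z)$, it depends only on $k$ and the parity of $d$. The highest weight $(x,y,z)$ gives $V(x-y,y-z)$, so
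$$V_0=V(a,b),\qquad V_1=V(a+b+1,b),\qquad V_2=V(b,a+b+1).\tag{2}$$

**(D) The Eichler–Shimura theorem** [Hi, Ch. 6]. Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For even $k>0$, periods of cusp forms and restriction give an exact sequence
$$0\to (S_{k+2}\otimes\mathbb C)\oplus\overline{(S_{k+2}\otimes\mathbb C)}\to H^1(\mathrm{SL}_2(\mathbb Z),\mathrm{Sym}^k\mathbb C^2)\to H^1(\langle u\rangle,\mathrm{Sym}^k\mathbb C^2)\to0 .$$
For $k=0$ the middle term is zero.

## 3. Proof of the theorem

Let $J$ be the antidiagonal permutation matrix, and put $\theta(g)=J\,{}^tg^{-1}J$. This automorphism preserves $\Gamma$ and $B$ and exchanges $P$ with $P'$. By (A), it induces a homeomorphism of $(Y,Z)$ exchanging $F$ with $F'$. It acts on weights by $(x,y,z)\mapsto(-z,-y,-x)$, so it carries $M_{a,b}$ to $M_{b,a}\cong M_{a,b}^*$.

The theorem is symmetric in $a$ and $b$. Applying $\theta$ if necessary, we may therefore assume from now on that
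$$a\text{ is odd,}\qquad\text{or}\qquad a,b\text{ are both even and }a\ge b.\tag{$*$}$$

### Step 1. Duality on $Y$

**Lemma 1.** *For all $q$, we have $\dim H^q(Z;M)=e^q+e^{4-q}$.*

*Proof.* In the exact sequence
$$H^q(Y;M)\to H^q(Z;M)\to H^{q+1}(Y,Z;M),$$
the first map has rank $e^q$. By (B), the second has the rank of $H^{4-q}(Y;M^*)\to H^{4-q}(Z;M^*)$. By $\theta$, this rank is $e^{4-q}$. ∎

### Step 2. Degree one

**Lemma 2.** *We have $H^1(\Gamma,M)=0$, and hence $e^1=0$.*

*Proof.* We must split every extension of $\mathbb Q\Gamma$-modules $0\to M\to N\to\mathbb Q\to0$. The elementary matrices $u_{ij}=1+E_{ij}$ generate $\Gamma$. They act unipotently on $M$, hence on $N$. Let $X_{ij}\in\operatorname{End}(N)$ be the logarithm of the action of $u_{ij}$.

Let $\{i,j,k\}=\{1,2,3\}$. The matrix $u_{ij}$ commutes with $u_{ik}$ and $u_{kj}$, and $u_{ij}^nu_{jk}u_{ij}^{-n}=u_{jk}u_{ik}^n$. Taking logarithms gives
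$$\exp(n\operatorname{ad}X_{ij})X_{jk}=X_{jk}+nX_{ik}\qquad(n\in\mathbb Z).$$
Both sides are polynomials in $n$, so we may compare linear terms. Thus
$$[X_{ij},X_{jk}]=X_{ik},\qquad [X_{ij},X_{ik}]=[X_{ij},X_{kj}]=0.$$
Put $H_{ij}=[X_{ij},X_{ji}]=-H_{ji}$. The Jacobi identity gives
$$\begin{aligned}
{}[H_{ij},X_{ik}]&=[X_{ij},X_{jk}]=X_{ik},\\
[H_{ij},X_{kj}]&=-[X_{ij},X_{ki}]=X_{kj},\\
[H_{ij},X_{ij}]&=[H_{ij},[X_{ik},X_{kj}]]=2X_{ij},\\
H_{ik}&=[[X_{ij},X_{jk}],X_{ki}]=H_{ij}+H_{jk}.
\end{aligned}$$
Exchanging $i$ and $j$ gives the brackets of $H_{ij}$ with the other three $X$'s. In particular, $\operatorname{ad}H_{ij}$ has opposite eigenvalues on $X_{rs}$ and $X_{sr}$, so $[H_{ij},H_{rs}]=0$.

This is the whole multiplication table of $\mathfrak{sl}_3$. Hence $E_{ij}\mapsto X_{ij}$ and $E_{ii}-E_{jj}\mapsto H_{ij}$ define a representation of $\mathfrak{sl}_3(\mathbb Q)$ on $N$ that preserves $M$. By Weyl's theorem, $M$ has a complement stable under all $X_{ij}$. This complement is stable under all $\exp(\pm X_{ij})$, hence under $\Gamma$. ∎

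### Step 3. The cohomology of $P$

We first rewrite (D) for $L=\mathrm{GL}_2(\mathbb Z)$. Call $V(k,d)$ *special* if $k$ is even and $d$ is odd.

**Lemma 3.** *Let $V=V(k,d)$.*

1. *$H^0(L,V)=\mathbb Q$ if $k=0$ and $d$ is even, and $H^0(L,V)=0$ otherwise.*
2. *$H^1(L,V)\cong S_{k+2}\oplus\mathbb Q$ if $V$ is special and $k>0$, and $H^1(L,V)\cong S_{k+2}$ otherwise.*
3. *$H^1(B_L,V)=0$ unless $V$ is special.*

*Proof.* Part 1 is clear. If $k$ is odd, the central element $-I\in B_L$ acts by $-1$, so all cohomology of $L$ and $B_L$ vanishes.

Let $k$ be even, and put $\tau=\operatorname{diag}(-1,1)$. Then
$$H^1(L,V)=H^1(\mathrm{SL}_2(\mathbb Z),V)^\tau,\qquad H^1(B_L,V)=H^1(\langle u\rangle,V)^\tau.$$
The space $H^1(\langle u\rangle,V)\cong V/(u-1)V$ is a line, spanned by the lowest weight vector. The element $\tau$ multiplies that vector by $(-1)^d$ and inverts $u$. It therefore acts on $H^1(\langle u\rangle,V)$ by $(-1)^{d+1}$, which proves part 3.

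On the upper half-plane $\tau$ acts by $z\mapsto-\bar z$, so it exchanges the two cuspidal summands in (D). Taking $\tau$-invariants in (D) proves part 2. ∎

Let $\mathrm{res}^q:H^q(P,M)\to H^q(B,M)$ denote restriction.

**Lemma 4.** *Assume $(*)$. Then $\mathrm{res}^1=0$, and*
$$H^q(P,M)\cong\begin{cases}\mathbb Q^\iota&q=0,\\ S_{a+2}&q=1,\\ S_{a+b+3}\oplus\mathbb Q^\eta&q=2,\\ S_{b+2}\oplus\mathbb Q^\varepsilon&q=3,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* The groups $L$ and $B_L$ are virtually free, so their cohomology with coefficients in $\mathbb Q$-vector spaces vanishes above degree one. The Hochschild–Serre spectral sequence therefore gives
$$0\to H^1(L,V_{q-1})\to H^q(P,M)\to H^0(L,V_q)\to0.\tag{3}$$
Restriction maps (3) to the corresponding sequence for $B$ and $B_L$. From (2) and $(*)$ we read off the following.

- Neither $V_0$ nor $V_1$ is special, since either would require $a$ even and $b$ odd.
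- $V_2$ is special with $b>0$ exactly when $\varepsilon=1$.
- The $L$-invariants of $V_0,V_1,V_2$ have dimensions $\iota,0,\eta$.

Lemma 3 now gives the stated groups. It also gives $H^1(B_L,V_0)=0$. Since $H^1(P,M)=H^1(L,V_0)$, the map $\mathrm{res}^1$ factors through this zero group. ∎

### Step 4. Duality on a face

**Lemma 5.** *Assume $(*)$. For every $q$ there is an exact sequence*
$$0\to H^{4-q}(P,M)^*\to H^q(Z;M)\to H^q(P,M)\to0.$$

*Proof.* Excision, (B) and $\theta$ give, in turn,
$$H^q(Z,F;M)\cong H^q(F',\partial F';M)\cong H^{4-q}(F';M^*)^*\cong H^{4-q}(P,M)^*.$$
It remains to show that the connecting maps of the pair $(Z,F)$ vanish. By naturality, the connecting map in degree $q$ is the composite
$$H^q(F;M)\xrightarrow{\ \mathrm{res}^q\ }H^q(\partial F';M)\xrightarrow{\ \delta^q\ }H^{q+1}(F',\partial F';M).$$
By (B), $\delta^q$ is up to sign the transpose of $H^{3-q}(F';M^*)\to H^{3-q}(\partial F';M^*)$. The automorphism $\theta$ identifies this last map with $\mathrm{res}^{3-q}$. Thus
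$$\operatorname{rank}\delta^q=\operatorname{rank}\mathrm{res}^{3-q}.\tag{4}$$

So it suffices that one of $\mathrm{res}^q$ and $\mathrm{res}^{3-q}$ be zero. For $q=1,2$, this holds because $\mathrm{res}^1=0$. For $q=0,3$, it holds because $H^0(P,M)=0$ when $M$ is nontrivial, and $H^3(P,M)=0$ when $M$ is trivial. For all other $q$, we have $H^q(P,M)=0$. ∎

### Conclusion

Lemmas 1 and 5 prove (1).

- For $q=2$, it gives $e^2=p^2=\frac12\dim H^2(Z;M)$.
- For $q=3$, together with Lemma 2, it gives $e^3=p^1+p^3=\dim H^3(Z;M)$.
- For $q=0$, it gives $e^0+e^4=\iota$. Constant functions show that $e^0\ge\iota$, so $e^0=\iota$ and $e^4=0$.

Finally, $e^1=0$ by Lemma 2, and $e^q=0$ for $q>4=\dim Z$. Substituting the values of $p^q$ from Lemma 4 proves the theorem. ∎

## 4. The other main results of [BHHM]

The introduction of [BHHM] lists four further main results. They follow at once. We keep the assumption $(*)$, and write $s_k=\dim S_k$.

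**Boundary cohomology** ([BHHM, §6.1]). By Lemmas 4 and 5,
$$H^q(Z;M)\cong\begin{cases}\mathbb Q^\iota&q=0,4,\\ S_{a+2}\oplus S_{b+2}\oplus\mathbb Q^\varepsilon&q=1,3,\\ (S_{a+b+3}\oplus\mathbb Q^\eta)^{\oplus2}&q=2.\end{cases}$$

**The two theorems on Euler characteristics** ([BHHM, §§5.3, 6.3]). Since $\dim Y$ is odd, (B) and $\theta$ give $\chi(Y,Z;M)=-\chi(Y;M^*)=-\chi(Y;M)$. Hence $\chi(Z;M)=2\chi(\Gamma,M)$. Together with (1), this gives
$$\chi(\Gamma,M)=\tfrac12\chi(Z;M)=\sum_q(-1)^qe^q=\iota+\eta-\varepsilon+s_{a+b+3}-s_{a+2}-s_{b+2}.$$
This is the formula of [BHHM], where it is written using the convention $\dim S_2=-1$.

**Ghost classes** ([BHHM, §7]). A ghost class is an element of $H^q_{\rm Eis}$ that restricts to zero on both $F$ and $F'$. The result of [BHHM] is that nonzero ghost classes can occur only in degree 2, where they span a space of dimension at most $\eta$.

To see this, note that a class vanishing on $F$ comes from $H^q(Z,F;M)=H^q(F',\partial F';M)$. If it also vanishes on $F'$, it comes from the image of $\delta^{q-1}$. By (4), the ghost space in degree $q$ has dimension at most $\operatorname{rank}\mathrm{res}^{4-q}$.

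By the theorem, only $q=0,2,3$ matter, and $\mathrm{res}^4$ and $\mathrm{res}^1$ are zero. Since $V_1$ is not special, $\mathrm{res}^2$ kills the subspace $H^1(L,V_1)$ in (3). Its rank is therefore at most $\eta$.

Finally, $\mathrm{GL}_3(\mathbb Z)=\Gamma\times\{\pm I\}$. For an irreducible representation of $\mathrm{GL}_3$, the cohomology groups above are unchanged if $-I$ acts trivially, and are zero otherwise.
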